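\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\V}{\mathscr{V}}\newcommand{\A}{\mathscr{A}}\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}\newcommand{\D}{\mathscr{D}}\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}\newcommand{\N}{\mathscr{N}}\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Sc}{\mathscr{S}}\newcommand{\X}{\mathscr{X}}\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}\newcommand{\KK}{\mathsf{K}}\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Vcat}{\V\text{-}\mathsf{cat}}\newcommand{\Vmod}{\V\text{-}\mathsf{mod}}
\newcommand{\Vsym}{\V\text{-}\mathsf{sym}}\newcommand{\Kmod}{\KK\text{-}\mathsf{mod}}
\newcommand{\Set}{\mathsf{Set}}\newcommand{\op}{\mathit{op}}
\newcommand{\ol}{\overline}\newcommand{\ot}{\otimes}\newcommand{\dm}{\diamond}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
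\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relation lifting without collages]{Relation lifting without collages, with an application to optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil proved that a 2-functor defined on all categories enriched in a commutative quantale has a functorial relation lifting iff it preserves exact squares. Their proof needs non-symmetric categories. We prove the same criterion, with uniqueness of the lifting, for functors defined only on an ``admissible'' class of enriched categories. Their theorem and the classical one for set functors are instances. New instances are ordinary metric spaces, the complete, compact or geodesic ones, and symmetric categories over every integral quantale. For symmetric categories over non-integral quantales, both existence and uniqueness can fail.

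As an application we classify the metric versions of a set functor that preserve discrete spaces and have a relation lifting. All of them are optimal transport distances. Over $1$-bounded metric spaces, a finitary set functor has such a version iff it is analytic.
\end{abstract}

\maketitle

\section{Introduction}

A relation lifting lets a functor act on relations as well as on maps. In coalgebra it supplies the definition of bisimulation and the semantics of Moss's cover modality~\cite{moss}. A set functor has a monotone and functorial relation lifting iff it preserves weak pullbacks~\cite{barr,trnkova,ckw}. B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil~\cite{bkpv} found the counterpart for categories enriched in a commutative quantale $\V$. By their \emph{extension theorem}, a 2-functor $T:\Vcat\to\Vcat$ extends to modules iff it preserves exact squares, and the extension is unique.

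Many quantitative functors, however, are given only on ordinary, symmetric metric spaces, or only on complete or compact ones. Neither theorem applies to them. The first represents a relation by a span, the second by a cospan, its collage. A module between metric spaces, that is, a nonexpanding map $R:\B\ot\A\to[0,\infty]$, is in general neither a span nor a cospan of metric spaces (Example~\ref{ex:three}). Nor is the classical theorem literally an instance of the enriched one, since the collage of a relation between sets is not a set.

We use three arrows instead of two. Let $\G$ be the extended half-line, and let $\Z$ be $\B\ot\A$ with all distances doubled. Then $R$ is represented by
\[
\B\xrightarrow{\ i\ }\B\ot\G\xleftarrow{\ (\beta,R)\ }\Z\xrightarrow{\ \alpha\ }\A ,
\]
where $\alpha,\beta$ are the projections and $ib=(b,0)$. So the lifting has to be
\[
\ol T(R)=(Ti)^\dm\cdot(T(\beta,R))_\dm\cdot(T\alpha)^\dm ,
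\]
the diamonds denoting graphs and their right adjoints. An exact square is an equation between composites of only two arrows. The task is to derive from such equations that the formula respects composition, including the infimum that occurs in a composite. We do this by using distance functions as functors into $\G$. The outcome is our main result, Corollary~\ref{cor:ext}:

\begin{quote}\itshape
Let $\KK$ be an admissible class of $\V$-categories. A 2-functor $T:\KK\to\Vcat$ extends to all modules between members of $\KK$ iff it preserves the exact squares that lie in $\KK$. The extension is unique.
\end{quote}

\subsection*{The level of generality}
Admissibility is Definition~\ref{def:adm}. It asks for no pullbacks, pushouts, coproducts or subspaces. A class of metric spaces is admissible as soon as it contains the empty space, the point and the half-line, and is closed under products with the sum metric and under doubling the metric. The class $\Vcat$ is admissible for every $\V$. The class of symmetric categories is admissible for every integral $\V$, and all the example quantales of~\cite{bkpv} are integral.

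One would like the symmetric theorem for every $\V$. We show that this is false, in both its existence and its uniqueness part. We do not claim that admissibility is necessary for each individual class.

\subsection*{The structure of the paper}
Sections~\ref{sec:V} and~\ref{sec:mod} fix the notation for categories and modules. Section~\ref{sec:adm} introduces admissible classes and represents modules by weighted spans. Section~\ref{sec:lift} proves a universal property of modules and deduces the extension theorem. Examples and counterexamples follow in Section~\ref{sec:ex}, and the application to optimal transport in Section~\ref{sec:ot}.

\subsection*{Related work}
The closest results are \cite[Theorem~5.10 and Corollary~5.11]{bkpv}, which are the case $\KK=\Vcat$ of ours. Exact squares are due to Guitart~\cite{guitart}, and this style of universal property to Hermida~\cite{hermida}. Extension theorems are also known for regular categories~\cite{ckw}, for preorders and posets~\cite{bkpv11} and for concretely order-regular categories~\cite{kmj}; see also the survey~\cite{kv}. In those settings relations are spans. Goncharov et al.~\cite{ghnsw} recently removed the monotonicity assumption on the lifting for accessible set functors. We keep that assumption.

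The transport formula of Section~\ref{sec:ot}, and the fact that it yields a functor on many-valued relations, go back to Hofmann~\cite{hofmann}; see~\cite{bbkk} for its use in coalgebra. Which lax extensions have this form is studied in~\cite{ct}. What we add is that preservation of exact squares of symmetric categories forces the formula, together with the resulting classifications.

\section{The base category $\V$}\label{sec:V}

Throughout, $\V$ is a commutative quantale: a complete lattice with a commutative monoid structure $(\ot,I)$ such that each $v\ot{-}$ has a right adjoint $[v,{-}]$. We exclude the trivial case $I=\bot$. The quantale is \emph{integral} if $I=\top$.

A \emph{category} $\A$ is a set $|\A|$ with elements $\A(a,a')$ of $\V$ such that $I\le\A(a,a)$ and $\A(a,a')\ot\A(a',a'')\le\A(a,a'')$. A \emph{functor} $f:\A\to\B$ is a map with $\A(a,a')\le\B(fa,fa')$. It is \emph{fully faithful} if equality holds. Putting $f\le g$ when $I\le\B(fa,ga)$ for all $a$ gives the 2-category $\Vcat$. The category $\A^\op$ has homs $\A(a',a)$, and $\A\ot\B$ has pairs as objects and homs $\A(a,a')\ot\B(b,b')$. Sets are regarded as \emph{discrete} categories, with homs $I$ on the diagonal and $\bot$ elsewhere. A category is \emph{symmetric} if $\A=\A^\op$. The symmetric categories form $\Vsym$.

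\begin{example}
For the two-element chain $\mathbf 2$, categories are preorders. For $[0,\infty]$ with the reversed order and addition, they are generalised metric spaces~\cite{lawvere}, and $\ot$ is the product with the sum metric. The \emph{\L ukasiewicz quantale}, which we write as $[0,1]$ with the reversed order and truncated addition, gives $1$-bounded spaces. Whenever we compute with real numbers, $\le$ and $\inf$ have their usual meaning.
\end{example}

\begin{definition}
A category $\X$ is \emph{plain} if it is symmetric and all its homs are below $I$. For any $\A$, and for plain $\X$ and $n$ a power of $2$, we define plain categories by
\[
\A^\flat(a,a')=I\wedge\A(a,a')\wedge\A(a',a),\qquad \X^{(n)}(x,x')=\X(x,x')^{\ot n}.
\]
A map from a plain $\X$ to a category $\A$ is \emph{Lipschitz} if it is a functor $\X^{(n)}\to\A$ for some $n$, hence for all larger $n$.
\end{definition}

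We use the following immediate facts without comment. For plain $\X$, the projection $\X\ot\A\to\A$ is a functor, and a functor $\X\to\A$ is also a functor into $\A^\flat$. A Lipschitz map followed by a functor or by a Lipschitz map is Lipschitz. If $u:\X\to\A$ and $v:\X\to\B$ are Lipschitz, so is $(u,v):\X\to\A\ot\B$.

A \emph{predicate} on $\A$ is a map $r:|\A|\to\V$ with $\A(a,a')\ot ra\le ra'$. We treat two cases at once. Each has a category $\G$ whose objects are the elements of $\V$.
\begin{itemize}
\item[(D)] The \emph{directed case}: $\V$ is arbitrary, all categories are allowed, and $\G(v,w)=[v,w]$.
\item[(S)] The \emph{symmetric case}: $\V$ is integral, only symmetric categories are allowed, and $\G(v,w)=[v,w]\wedge[w,v]$.
\end{itemize}
In both cases $\G(I,v)=v$, and the predicates on an allowed category $\A$ are exactly the functors $\A\to\G$.

\section{The modules}\label{sec:mod}

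A \emph{module} $R$ from $\A$ to $\B$ is a predicate on $\B^\op\ot\A$. Modules are ordered pointwise and composed by $(S\cdot R)(c,a)=\bigvee_b S(c,b)\ot R(b,a)$, with the homs as identities. They form a category $\Vmod$ enriched in posets. A functor $f:\A\to\B$ has a \emph{graph} $f_\dm(b,a)=\B(b,fa)$, with right adjoint $f^\dm(a,b)=\B(fa,b)$. We have $f\le g$ iff $f_\dm\le g_\dm$.

A class $\KK$ of categories is regarded as a full sub-2-category of $\Vcat$. We write $\Kmod$ for the full sub-2-category of $\Vmod$ on the same objects.

\begin{definition}
A \emph{relation lifting} of a 2-functor $T:\KK\to\Vcat$ is a 2-functor $\ol T:\Kmod\to\Vmod$ with $\ol T\A=T\A$ and $\ol T(f_\dm)=(Tf)_\dm$.
\end{definition}

\begin{definition}
A square formed by $\A\xleftarrow{p_0}\Pc\xrightarrow{p_1}\B$ and $\A\xrightarrow{f}\C\xleftarrow{g}\B$ is \emph{exact} if $f^\dm\cdot g_\dm=(p_0)_\dm\cdot(p_1)^\dm$, that is, if
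\begin{equation}\label{eq:exact}
\C(fa,gb)=\bigvee_w\A(a,p_0w)\ot\B(p_1w,b)\qquad\text{for all }a,b.
\end{equation}
This implies $fp_0\le gp_1$. Let $\QQ$ be a category enriched in posets. A 2-functor $F:\KK\to\QQ$ satisfies the \emph{Beck-Chevalley Condition} (BCC) if every $f_!:=Ff$ has a right adjoint $f^*$, and $f^*g_!=(p_0)_!(p_1)^*$ for every exact square in $\KK$. We say that $T:\KK\to\Vcat$ satisfies BCC if $({-})_\dm\cdot T$ does, that is, if $T$ preserves exact squares.
\end{definition}

The exact squares of discrete categories are the weak pullbacks.

\begin{example}\label{ex:three}
Let $\V=[0,\infty]$, and consider the module $\left(\begin{smallmatrix}1&1\\1&\infty\end{smallmatrix}\right)$ between discrete two-point spaces. It is not of the form $f_\dm\cdot g^\dm$, since such a module between discrete spaces takes only the values $0$ and $\infty$. It is not of the form $f^\dm\cdot g_\dm$ with a symmetric middle space, since the triangle inequality would bound the fourth entry by $3$. So three arrows are needed to represent modules between symmetric spaces.
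\end{example}

\section{Admissible classes}\label{sec:adm}

\begin{definition}\label{def:adm}
In either case (D) or (S), let $\KK$ be a class of allowed categories, closed under isomorphism. A \emph{scale} is a full subcategory of $\G$ that contains $I$ and belongs to $\KK$. We call $\KK$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\KK$ contains the discrete categories $\emptyset$ and $1$. It is closed under $\ot$, $({-})^\op$ and $({-})^\flat$, and its plain members are closed under $({-})^{(2)}$.
\item[(A2)] Every predicate on a member of $\KK$ that is not constantly $\bot$ takes its values in a scale.
\end{itemize}
\end{definition}

In case (S) the operations $({-})^\op$ and $({-})^\flat$ change nothing. By (A1), $\{I\}$ is a scale.

\begin{example}\label{ex:adm}
The following classes are admissible.
\begin{enumerate}
\item In case (D): $\Vcat$, and the categories with fewer than $\kappa$ objects, for any infinite cardinal $\kappa$. For $\V=\mathbf 2$, also the posets.
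\item In case (S): $\Vsym$ and its separated members (those in which $\A(a,a')=I$ implies $a=a'$), with or without such a bound on size. This covers $1$-bounded metric spaces, ultrametric spaces and probabilistic metric spaces over their respective quantales. For $\V=\mathbf 2$ the separated members are the sets, and $\Kmod$ is the category of relations.
\item In case (S) with $\V=[0,\infty]$: the metric spaces in the textbook sense, with finite distances, and the complete, Polish or geodesic ones. A predicate on such a space is either constantly $\infty$ or takes values in the scale $[0,\infty)$.
\item Likewise the compact metric spaces, and the compact connected ones. Here the intervals $[0,c]$ serve as scales.
\end{enumerate}
The empty space is counted as a member each time.
\end{example}

Until Remark~\ref{rem:law}, $\KK$ is admissible.

\begin{lemma}\label{lem:scales}\hfill
\begin{enumerate}
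\item For scales $\Sc,\Sc'$ there is a scale $\Sc''$ containing both such that $\ot$ is a functor $\Sc\ot\Sc'\to\Sc''$.
\item If $k:\X\to\D$ is a functor in $\KK$ and $\X$ is plain, then $(x,d)\mapsto\D(kx,d)$ is a functor from $\X\ot\D$ to a scale.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\ot$ is a predicate on $\Sc\ot\Sc'$. Its image contains $\Sc$ and $\Sc'$, because both contain $I$. Apply (A2).

(2) By symmetry $\X(x,x')\le\D(kx',kx)$, so the map is a predicate. Either its domain is empty, or it has a value $\D(kx,kx)\ge I$ and (A2) applies.
\end{proof}

\subsection*{Modules as weighted spans}

\begin{definition}
Let $\A,\B$ be in $\KK$. A \emph{weighted span} $\sigma=(f,r,g)$ from $\A$ to $\B$ consists of a plain \emph{apex} $\Z$ in $\KK$, Lipschitz \emph{legs} $f:\Z\to\B$ and $g:\Z\to\A$, and a Lipschitz \emph{weight} $r:\Z\to\Sc$ into some scale. Its module is
\[
[\sigma](b,a)=\bigvee_z\B(b,fz)\ot rz\ot\A(gz,a).
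\]
\end{definition}

Let $i=i_\B:\B\to\B\ot\Sc$ be the fully faithful functor $b\mapsto(b,I)$. It satisfies $(\B\ot\Sc)(ib,(b',v))=\B(b,b')\ot v$. Regarding $(f,r)$ and $g$ as functors on a suitable $\Z^{(n)}$, we obtain
\begin{equation}\label{eq:three}
[\sigma]=i^\dm\cdot(f,r)_\dm\cdot g^\dm .
\end{equation}

Every module $R$ in $\Kmod$ is the module of a weighted span $\sigma_R$. If $R=\bot$, take the empty apex. Otherwise take the apex $\B^\flat\ot\A^\flat$, the projections $\beta,\alpha$ as legs, and $R$ as weight. This is legitimate by (A2), since $R$ is a predicate on the apex.

Let $\tau=(f',r',g')$ be a weighted span from $\B$ to $\C$ with apex $\Z'$. The composite $\tau\star\sigma$ has apex $\Z'\ot\Z$. Its legs send $(z',z)$ to $f'z'$ and $gz$, and its weight is
\[
(z',z)\mapsto r'z'\ot\B(g'z',fz)\ot rz .
\]
This is a weighted span by Lemma~\ref{lem:scales}. Since $\bigvee_b\B(g'z',b)\ot\B(b,fz)=\B(g'z',fz)$, we have $[\tau\star\sigma]=[\tau]\cdot[\sigma]$.

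\section{The relation lifting via weighted spans}\label{sec:lift}

Fix a 2-functor $F:\KK\to\QQ$ satisfying BCC. We define $F$ on weighted spans, show that it preserves composition, and then show that its value depends only on the module.

Two instances of~\eqref{eq:exact} give
\begin{equation}\label{eq:ff}
m^*m_!=1\ \text{ for fully faithful }m,\qquad e_!e^*=1\ \text{ for surjective }e.
\end{equation}
For Lipschitz maps $u,v$ from a plain $\Z$ in $\KK$ to members of $\KK$, put $\spn{u,v}=u_!v^*$, computed on any $\Z^{(n)}$ on which both are functors. The choice of $n$ is irrelevant, by~\eqref{eq:ff} for the identity map $\Z^{(2n)}\to\Z^{(n)}$. For functors $h,k$ and a Lipschitz map $t:\Z'\to\Z$ we have
\begin{equation}\label{eq:span}
h_!\spn{u,v}k^*=\spn{hu,kv},\qquad \spn{ut,vt}\le\spn{u,v},
\end{equation}
the latter because $t_!t^*\le1$. Following~\eqref{eq:three}, define
\[
F(\sigma)=i^*\spn{(f,r),g}\qquad\text{for }\sigma=(f,r,g).
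\]
Enlarging the scale composes $i$ and $(f,r)$ with the same fully faithful functor. So $F(\sigma)$ does not depend on the scale, by~\eqref{eq:ff} and Lemma~\ref{lem:scales}(1).

For a functor $f:\A\to\B$ in $\KK$, let $\gamma_f=(fe,I,e)$, where $e:\A^\flat\to\A$ is the identity map. Then
\begin{equation}\label{eq:graph}
[\gamma_f]=f_\dm,\qquad F(\gamma_f)=i^*i_!f_!e_!e^*=f_! .
\end{equation}

\subsection*{The composition of weighted spans}

\begin{lemma}\label{lem:two}
Let $\E\xleftarrow{u}\Z'\xrightarrow{k}\D\xleftarrow{l}\Z\xrightarrow{g}\A$ be Lipschitz maps between members of $\KK$, with $\Z,\Z'$ plain. Then $\spn{u,k}\spn{l,g}=F(\theta)$, where $\theta$ has apex $\Z'\ot\Z$, legs $uz'$ and $gz$, and weight $\D(kz',lz)$.
\end{lemma}
\begin{proof}
Choose $n$ such that $u,k$ are functors on $\X=\Z'^{(n)}$ and $l,g$ are functors on $\Y=\Z^{(2n)}$. Put $\N=\X^{(2)}\ot\D$, with projection $p:\N\to\D$. By Lemma~\ref{lem:scales}(2) there are a scale $\Sc$ and a functor
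\[
t:\N\to\E\ot\Sc,\qquad t(x,d)=(ux,\D(kx,d)).
\]
Each of its components uses one of the two factors $\X(x,x')$ in the homs of $\N$. Let $j:\X\to\N$ be the Lipschitz map $z\mapsto(z,kz)$. We claim that
\[
\E(e,ux)\ot\D(kx,d)=\bigvee_{z}\E(e,uz)\ot\X(z,x)\ot\X(z,x)\ot\D(kz,d).
\]
The term $z=x$ equals the left-hand side. Every term is below it, because $\X(z,x)\le\E(uz,ux)$ and $\X(z,x)\le\D(kx,kz)$. The claim is~\eqref{eq:exact} for the span $u,j$ and the cospan $i,t$. Hence $i^*t_!=\spn{u,j}$. As $k=pj$, it follows that $\spn{u,k}=i^*t_!p^*$.

Let $q:\X^{(2)}\ot\Y\to\Y$ be the projection. Since $\X$ is plain,
\[
\D(d,ly)=\bigvee_{x',y'}\X^{(2)}(x,x')\ot\D(d,ly')\ot\Y(y',y).
\]
This is~\eqref{eq:exact} for the span $1\ot l,q$ and the cospan $p,l$. Hence $p^*l_!=(1\ot l)_!q^*$, and
\[
\spn{u,k}\spn{l,g}=i^*t_!p^*l_!g^*=i^*\bigl(t(1\ot l)\bigr)_!(gq)^* .
\]
The last expression is $F(\theta)$, computed on $\X^{(2)}\ot\Y=(\Z'\ot\Z)^{(2n)}$.
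\end{proof}

\begin{proposition}\label{prop:comp}
$F(\tau)F(\sigma)=F(\tau\star\sigma)$.
\end{proposition}
\begin{proof}
Let $\sigma=(f,r,g)$ go from $\A$ to $\B$, and let $\tau=(f',r',g')$ go from $\B$ to $\C$ with scale $\Sc'$. Put $\E=\C\ot\Sc'$. By~\eqref{eq:span} and Lemma~\ref{lem:two},
\[
F(\tau)F(\sigma)=i_\C^*\spn{(f',r'),i_\B g'}\spn{(f,r),g}=i_\C^*\,i_\E^*\spn{h,gq}.
\]
Here $q(z',z)=z$, and $h(z',z)=(f'z',\,r'z',\,\B(g'z',fz)\ot rz)$ lies in $\C\ot\Sc'\ot\Sc$ for some scale $\Sc$. Lemma~\ref{lem:scales}(1) gives a functor
\[
\mu:\C\ot\Sc'\ot\Sc\to\C\ot\Sc'',\qquad \mu(c,v,w)=(c,v\ot w).
\]
Let $i:\C\to\C\ot\Sc''$ be as before. Both $i^\dm\cdot\mu_\dm$ and $(i_\E i_\C)^\dm$ have the value $\C(c,c')\ot v\ot w$ at $(c,(c',v,w))$. So the span $1_\C,i_\E i_\C$ and the cospan $i,\mu$ form an exact square, and $i_\C^*i_\E^*=i^*\mu_!$. Therefore $F(\tau)F(\sigma)=i^*\spn{\mu h,gq}=F(\tau\star\sigma)$.
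\end{proof}

\subsection*{Independence of the representation}
The module of a weighted span is a join, whereas the hom-posets of $\QQ$ need not have joins. The next proof moves the join inside a functor.

\begin{proposition}\label{prop:indep}
If $\sigma,\tau$ are weighted spans from $\A$ to $\B$ and $[\sigma]\le[\tau]$, then $F(\sigma)\le F(\tau)$.
\end{proposition}
\begin{proof}
Write $\sigma=(f,r,g)$, with apex $\Z$. Put $R=[\sigma]$ and $\Y=\B^\flat\ot\A^\flat$.

(1) \emph{The case $R=\bot$.} Then $r$ is constantly $\bot$, so the cospan $i,(f,r)$ and the empty span form an exact square. Hence $F(\sigma)=\spn{\emptyset\to\B,\ \emptyset\to\A}$. In particular this is also the value of $F$ on the empty weighted span, which is below $F(\tau)$ by~\eqref{eq:span}.

(2) \emph{If $R\ne\bot$, then $F(\sigma)$ depends only on $R$.} Regard the projections as functors $\beta:\Y^{(2)}\to\B$ and $\alpha:\Y\to\A$. For a scale $\Sc'$ containing the values of $R$, define functors
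\[
h:\Y^{(2)}\to\Y\ot\Sc'^{\op},\ \ hy=(y,Ry),\qquad o:\Y\to\Y\ot\Sc'^{\op},\ \ oy=(y,I).
\]
By~\eqref{eq:ff} and Lemma~\ref{lem:scales}(1), $h^*o_!$ does not depend on $\Sc'$. So it suffices to prove, for one choice of $\Sc'$, that
\begin{equation}\label{eq:normal}
F(\sigma)=\beta_!\,h^*o_!\,\alpha^* .
\end{equation}

By~\eqref{eq:graph} and Proposition~\ref{prop:comp}, $F(\sigma)=F(\gamma_{1_\B}\star\sigma\star\gamma_{1_\A})$. After reordering the factors, this weighted span has apex $\Y\ot\Z$. Its legs send $(y,z)$ to $\beta y$ and $\alpha y$. Its weight at $y=(b,a)$ and $z$ is
\[
r_z(y)=\B(b,fz)\ot rz\ot\A(gz,a),
\]
with values in some scale $\Sc$. Each $r_z$ is a module, hence a functor $\Y\to\Sc$, and $R=\bigvee_z r_z$. Put $\N=\Y^{(2)}\ot\Sc$. Define Lipschitz maps $k:\Y\ot\Z\to\N$ and $q:\Y\ot\Z\to\Y$ by $k(y,z)=(y,r_zy)$ and $q(y,z)=y$. By~\eqref{eq:span},
\[
F(\sigma)=i_\B^*(\beta\ot1)_!\spn{k,q}\alpha^* .
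\]
Let $i:\Y^{(2)}\to\N$ be $y\mapsto(y,I)$. The span $\beta,i$ and the cospan $i_\B,\beta\ot1$ form an exact square, because $\B(b,\beta y)\ot v=\bigvee_{x}\B(b,\beta x)\ot\Y^{(2)}(x,y)\ot v$. Thus
\begin{equation}\label{eq:half}
F(\sigma)=\beta_!\,i^*\spn{k,q}\alpha^* .
\end{equation}

Now put $\rho(y,v)=\bigvee_z\Sc(v,r_zy)$. In metric terms, this is the distance from $v$ to the set of weights lying over $y$. It is a predicate on $\Y\ot\Sc^\op$, since
\[
\Sc(v',v)\ot\Sc(v,r_zy)\ot\Y(y,y')\le\Sc(v',r_zy)\ot\Sc(r_zy,r_zy')\le\Sc(v',r_zy').
\]
As $R\neq\bot$, both $\Y$ and $\Z$ are nonempty, and $\rho(y,r_zy)\ge I$. By (A2), $\rho$ is a functor from $\Y\ot\Sc^\op$ to a scale $\Sc'$. Taking opposites and using $\Y=\Y^\op$, we get a functor
\[
t:\N\to\Y\ot\Sc'^{\op},\qquad t(y,v)=(y,\rho(y,v)).
\]
Equation~\eqref{eq:exact} for the span $k,q$ and the cospan $t,o$ reads
\[
\Y(y,y')\ot\rho(y,v)=\bigvee_{x}\Y(y,x)\ot\Y(y,x)\ot\rho(x,v)\ot\Y(x,y').
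\]
The term $x=y$ equals the left-hand side. Every term is below it, because $\Y(y,x)\ot\rho(x,v)\le\rho(y,v)$ and $\Y(y,x)\ot\Y(x,y')\le\Y(y,y')$. So the square is exact, and $\spn{k,q}=t^*o_!$. Finally $\rho(y,I)=\bigvee_z r_zy=Ry$, so $ti=h$. Hence~\eqref{eq:half} becomes~\eqref{eq:normal}.

(3) \emph{The case $\bot\ne R\le R'=[\tau]$.} Choose a scale $\Sc$ containing the values of $R$ and $R'$. The map $(y,v)\mapsto v\wedge R'y$ is a predicate on $\Y\ot\Sc^\flat$ and is not constantly $\bot$. With legs $\beta y$ and $\alpha y$ it forms a weighted span $\theta$, and $[\theta]=R'$. Restricting $\theta$ along the Lipschitz map $y\mapsto(y,Ry)$ gives $\sigma_R$. By part~(2) and~\eqref{eq:span},
\[
F(\sigma)=F(\sigma_R)\le F(\theta)=F(\tau).\qedhere
\]
\end{proof}

\subsection*{The universal property}

\begin{theorem}\label{th:univ}
Let $\KK$ be admissible and let $\QQ$ be enriched in posets. Composition with $({-})_\dm:\KK\to\Kmod$ is a bijection from the 2-functors $\Kmod\to\QQ$ to the 2-functors $\KK\to\QQ$ that satisfy BCC.
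\end{theorem}
\begin{proof}
A 2-functor preserves adjunctions, and right adjoints in $\QQ$ are unique. So a 2-functor on $\Kmod$ sends $f^\dm$ to the right adjoint of the image of $f_\dm$. Its restriction to $\KK$ therefore satisfies BCC, and determines it by~\eqref{eq:three}.

Conversely, let $F$ satisfy BCC. Put $F^\sharp\A=F\A$, and $F^\sharp R=F(\sigma)$ for any $\sigma$ with $[\sigma]=R$. This is well defined and monotone by Proposition~\ref{prop:indep}. It preserves composition by Proposition~\ref{prop:comp}. By~\eqref{eq:graph}, $F^\sharp(f_\dm)=Ff$, so it also preserves identities.
\end{proof}

Taking $\QQ=\Vmod$ and $F=({-})_\dm\cdot T$ gives the main result.

\begin{corollary}[\textbf{The extension theorem}]\label{cor:ext}
Let $\KK$ be admissible. For a 2-functor $T:\KK\to\Vcat$, in particular for $T:\KK\to\KK$, the following are equivalent:
\begin{enumerate}
\item $T$ has a relation lifting.
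\item $T$ has exactly one relation lifting.
\item $T$ preserves the exact squares of $\KK$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $R\ne\bot$ with values in the scale $\Sc$, the lifting is
\[
\ol T(R)(s,t)=\bigvee_{w}T(\B\ot\Sc)\bigl(Ti(s),T(\beta,R)(w)\bigr)\ot T\A(T\alpha(w),t),
\]
where $w$ ranges over $T\bigl((\B^\flat\ot\A^\flat)^{(2)}\bigr)$. By uniqueness, this is the collage lifting of~\cite{bkpv} for endofunctors of $\Vcat$, and Barr's lifting for set functors with $\V=\mathbf 2$.
\end{remark}

\begin{remark}\label{rem:law}
The description by distributive laws in~\cite{bkpv} also has a symmetric form. Let $\V$ be integral, and let $\mathbb L^s\B$ consist of the predicates on $\B$, with homs $\bigwedge_b\G(\varphi b,\psi b)$ as in case (S). For symmetric $\A,\B$, the modules from $\A$ to $\B$ are the functors $\A\to\mathbb L^s\B$. So they form the Kleisli category of a monad $\mathbb L^s$ on $\Vsym$. Call a distributive law $T\mathbb L^s\to\mathbb L^sT$ monotone if its Kleisli extension preserves the order of modules. Corollary~\ref{cor:ext} says that $T$ has a monotone law iff it satisfies BCC, and then only one.
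\end{remark}

\subsection*{From symmetric categories to all categories}
Write $\hat R$ for a module $R$ regarded as a module between the underlying sets, and $\hat\A$ for the hom of $\A$ so regarded. The next construction is the usual passage from relations to enriched categories, as in~\cite{hofmann,bkv19}.

\begin{lemma}\label{lem:mat}
Let $T_0:\Set\to\Vcat$ have a relation lifting $W$, defined on all modules between discrete categories. Let $T'\A$ have the objects of $T_0|\A|$ and the homs $W(\hat\A)$, and put $T'f=T_0|f|$. Then $T'$ is a 2-functor on $\Vcat$ with relation lifting $R\mapsto W(\hat R)$.
\end{lemma}
\begin{proof}
Applying $W$ to $1\le\hat\A=\hat\A\cdot\hat\A$ shows that $T'\A$ is a category. Applying it to $\hat R=\hat\B\cdot\hat R\cdot\hat\A$ shows that $W(\hat R)$ is a module from $T'\A$ to $T'\B$. The assignment preserves order, identities and composition. It sends $f_\dm$ to $W(\hat\B\cdot|f|_\dm)=T'\B({-},T'f{-})$. Since this is a module, $T'f$ is a functor, and the module is its graph. Local monotonicity of $T'$ follows.
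\end{proof}

A \emph{Morita equivalence} is a functor whose graph is invertible.

\begin{corollary}\label{cor:all}
Let $\V$ be integral. A 2-functor $T:\Vsym\to\Vcat$ satisfies BCC iff there are a 2-functor $T':\Vcat\to\Vcat$ satisfying BCC and Morita equivalences $T'\A\to T\A$, natural in the symmetric category $\A$.
\end{corollary}
\begin{proof}
BCC is invariant under isomorphism of 2-functors into $\Vmod$, which gives sufficiency. For necessity, apply Lemma~\ref{lem:mat} to the restrictions of $T$ and $\ol T$ to sets. The identity map $e:|\A|\to\A$ satisfies $e^\dm\cdot e_\dm=\hat\A$ and $e_\dm\cdot e^\dm=1$. Applying $\ol T$ shows that $Te$, as a map $T'\A\to T\A$, is a fully faithful functor with invertible graph.
\end{proof}

For $\V=\mathbf 2$, compare the result of~\cite{bkv15} that the posetification of a weak-pullback-preserving functor preserves exact squares.

\section{Examples}\label{sec:ex}

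We start with a functor whose natural domain is a class of compact spaces.

\begin{example}
Let $\KK$ be the compact metric spaces. Let $T\A$ be the space of Borel probability measures with the Kantorovich distance $W_1(\mu,\nu)=\inf_\gamma\int\A(a,a')\,d\gamma$, where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. Given an exact square in $\KK$, we claim that
\[
W_1(Tf\mu,Tg\nu)=\inf_{\omega\in T\Pc}\bigl(W_1(\mu,Tp_0\omega)+W_1(Tp_1\omega,\nu)\bigr).
\]
The triangle inequality gives $\le$. Both sides are nonexpanding in $\mu$ and $\nu$, so for $\ge$ we may assume finite supports. An optimal coupling of $Tf\mu$ and $Tg\nu$ is then the image of a coupling $\gamma$ of $\mu$ and $\nu$, obtained by splitting masses proportionally. For each $(a,b)$ in the support of $\gamma$, choose $w$ attaining the infimum in~\eqref{eq:exact}. The image $\omega$ of $\gamma$ under this choice proves the claim. So $T$ has exactly one relation lifting.
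\end{example}

The next two examples show that the extension theorem for $\Vsym$ fails without integrality.

\begin{example}[\textbf{Failure of existence}]
Let $\V$ be the chain $\bot<0<1<\dots<\omega$. The tensor is the maximum on ordinals, $\bot$ is absorbing, and $I=0$. Let $\varphi:\V\to\V$ send the finite ordinals to $0$ and fix $\bot$ and $\omega$. It is a monotone monoid homomorphism, so applying it to homs defines a 2-functor $T$ on $\Vsym$.

If $\A$ is symmetric and $v=\A(a,a')\ne\bot$, then $v=v\ot v\le\A(a,a)\le\A(a,a)\ot v\le v$. So every term of the join in~\eqref{eq:exact} is $\bot$ or $\A(a,a)\ot\B(b,b)$. Such joins are preserved by $\varphi$, and hence $T$ satisfies BCC.

Let $1_v$ be the one-object category with hom $v$. Consider the functors $p:\mathbb N\to1$, $c:1\to1_\omega$ and $e:\mathbb N\to\coprod_n1_n$, the last being the identity on objects. Then
\[
p_\dm\cdot e^\dm\cdot e_\dm\cdot p^\dm=\bigvee_n n=\omega=c^\dm\cdot c_\dm .
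\]
Now $T$ fixes $p$ and $c$, and turns $e$ into an identity. A relation lifting would send the left-hand side to $0$ and the right-hand side to $\omega$. So there is none.
\end{example}

\begin{example}[\textbf{Failure of uniqueness}]
Let $\V$ consist of the cyclic group $\{I,g,g^2\}$, as an antichain, together with $\bot$ and $\top$. Extend the multiplication so that $\bot$ is absorbing and $\top\ot v=\top$ for $v\ne\bot$. This is a commutative quantale. A hom $v$ of a symmetric category satisfies $v\ot v\ot v\le v$, so it is $\bot$, $I$ or $\top$. Hence the automorphism of $\V$ exchanging $g$ and $g^2$, applied pointwise, fixes all symmetric categories and all graphs between them. It moves the module $g$ from $1$ to $1$. So the identity functor of $\Vsym$ has two different relation liftings.
\end{example}

Condition (A2) cannot be dropped either, even for metric spaces.

\begin{example}
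Let $\V=[0,\infty]$. Let $\KK$ consist of the separated symmetric spaces in which each point is at finite distance from only finitely many points. This class satisfies (A1). Every finite infimum in~\eqref{eq:exact} is attained, so exact squares in $\KK$ are weak pullbacks of sets. Hence the functor $T\A=|\A|$ satisfies BCC.

Let $\A$ be the disjoint union of two-point spaces of diameters $2^{-n}$. Let $k,l:\mathbb N\to\A$ pick the two points of each summand, and let $p:\mathbb N\to1$. Then $p_\dm\cdot k^\dm\cdot l_\dm\cdot p^\dm$ is the identity of $1$, whereas $(Tk)^\dm\cdot(Tl)_\dm=\bot$. So $T$ has no relation lifting.
\end{example}

\section{Optimal transport over $\Vsym$}\label{sec:ot}

In this section $\V$ is integral and $H:\Set\to\Set$ is a functor. We determine all ways of putting distances on $H$ that preserve discreteness and exact squares.

\subsection{Metrisations and costs}

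For $f:Z\to Y$ and $r:Z\to\V$, put $(\exists_fr)(y)=\bigvee_{fz=y}rz$.

\begin{definition}
A \emph{metrisation} of $H$ is a 2-functor $T:\Vsym\to\Vsym$ that acts as $H$ on underlying sets and maps, and sends discrete categories to discrete ones. A \emph{cost} on $H$ is a family of maps $\lambda:\V^Z\to\V^{HZ}$, one for each set $Z$, such that
\begin{itemize}
\item[(C1)] $\lambda(r\circ f)=\lambda(r)\circ Hf$,
\item[(C2)] $\lambda(I)=I$ and $\lambda(r\ot s)=\lambda(r)\ot\lambda(s)$, pointwise,
\item[(C3)] $\lambda(\exists_fr)=\exists_{Hf}\lambda(r)$.
\end{itemize}
\end{definition}

These are essentially the conditions on Hofmann's strict topological theories~\cite{hofmann}, without the monad. A cost is monotone. Indeed, if $r\le s$, then $s$ is the image under $\exists$ of the copairing of $r$ and $s$ along $Z+Z\to Z$. Now apply (C3), and then (C1) for the first injection.

\begin{theorem}\label{th:ot}
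If a metrisation of $H$ satisfies BCC, then $H$ preserves weak pullbacks. If $H$ preserves weak pullbacks, the formula
\begin{equation}\label{eq:ot}
T\A(s,t)=\bigvee\bigl\{\lambda(\hat\A)(w)\ \big|\ w\in H(|\A|\times|\A|),\ H\pi_0(w)=s,\ H\pi_1(w)=t\bigr\}
\end{equation}
is a bijection from the costs on $H$ to the metrisations of $H$ that satisfy BCC.
\end{theorem}
\begin{proof}
Let the metrisation $T$ satisfy BCC. Restricting to discrete categories shows that $H$ preserves weak pullbacks. By Corollary~\ref{cor:ext}, $T$ has a relation lifting $\ol T$. For $r:Z\to\V$, let $\Delta_r$ be the module on $Z$ with $r$ on the diagonal and $\bot$ elsewhere. By integrality $\Delta_r\le1$, so $\ol T(\Delta_r)\le1$. As $TZ$ is discrete, $\ol T(\Delta_r)=\Delta_{\lambda(r)}$ for a unique $\lambda(r)$. Conditions (C1)--(C3) follow by applying $\ol T$ to
\[
\Delta_r\cdot f_\dm=f_\dm\cdot\Delta_{rf},\quad \Delta_I=1,\quad \Delta_{r\ot s}=\Delta_r\cdot\Delta_s,\quad f_\dm\cdot\Delta_r\cdot f^\dm=\Delta_{\exists_fr}.
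\]
Applying it to $e^\dm\cdot e_\dm=(\pi_0)_\dm\cdot\Delta_{\hat\A}\cdot(\pi_1)^\dm$, where $e:|\A|\to\A$ is the identity map, gives~\eqref{eq:ot}.

Conversely, let $H$ preserve weak pullbacks and let $\lambda$ be a cost. For $R:Y\times X\to\V$, put $W(R)=(H\pi_0)_\dm\cdot\Delta_{\lambda(R)}\cdot(H\pi_1)^\dm$. This is monotone in $R$. Since $f_\dm=\exists_{(f,1)}I$ and $\Delta_r=\exists_{(1,1)}r$, we have $W(f_\dm)=(Hf)_\dm$ and $W(\Delta_r)=\Delta_{\lambda(r)}$.

Given also $S:Z\times Y\to\V$, the value $(W(S)\cdot W(R))(s,t)$ is the join of the terms $\lambda(S)(u)\ot\lambda(R)(v)$. Here $u\in H(Z\times Y)$ and $v\in H(Y\times X)$ have a common image in $HY$, and their other images are $s$ and $t$. By preservation of weak pullbacks, these pairs are exactly the pairs of images of elements $w\in H(Z\times Y\times X)$ lying over $s$ and $t$. By (C1) and (C2), the term belonging to $w$ is $\lambda(r)(w)$, where $r(z,y,x)=S(z,y)\ot R(y,x)$. As $S\cdot R=\exists_\pi r$ for the projection $\pi$ to $Z\times X$, (C3) shows that the join is $W(S\cdot R)(s,t)$.

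By Lemma~\ref{lem:mat}, formula~\eqref{eq:ot} therefore defines a 2-functor with a relation lifting. It preserves discreteness because $W(1)=1$. It preserves symmetry by (C1) for the swap map. Finally $T$ determines $\lambda$, since its relation lifting is unique and sends $\Delta_r$ to $\Delta_{\lambda(r)}$.
\end{proof}

\subsection{Finitary functors}

Let $H$ be finitary and preserve weak pullbacks. Then it preserves injections, finite intersections and inverse images. So each $w\in HZ$ comes from a least finite subset $\supp w\subseteq Z$, and $\supp Hf(w)=f[\supp w]$.

\begin{lemma}\label{lem:fin}
Let $\V$ be $[0,\infty]$ or the \L ukasiewicz quantale, let $\lambda$ be a cost on such an $H$, and let $w\in HZ$.
\begin{enumerate}
\item $\lambda(r)(w)$ depends only on the restriction of $r$ to $\supp w$. It is $\bot$ if $r$ takes the value $\bot$ there.
\item For constants $c$ tending to $0$, the number $\lambda(c)(w)$ tends to $0$.
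\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use (C1) for the inclusion of $\supp w$. If $rz=\bot$, use (C3) for the inclusion of $Z\setminus\{z\}$.

(2) Let $p:Z\times\mathbb N\to Z$ be the projection and $r(z,n)=2^{-n}$, so that $\exists_pr=0$. Given $\varepsilon>0$, (C3) yields $u$ with $Hp(u)=w$ and $\lambda(r)(u)<\varepsilon$. On the finite set $\supp u$ we have $r\ge c$ for some $c>0$. Then $\lambda(c)(w)=\lambda(c)(u)\le\lambda(r)(u)<\varepsilon$.
\end{proof}

Let $MZ$ be the set of finitely supported maps $Z\to[0,\infty)$, made a functor by summing over fibres. Write $\delta_z$ for the real-valued indicator function of $z$.

\begin{corollary}\label{cor:mass}
Let $\V=[0,\infty]$, and let $H$ be finitary and preserve weak pullbacks. The metrisations of $H$ that satisfy BCC correspond bijectively to the natural transformations $m:H\to M$. The correspondence is~\eqref{eq:ot} with
\begin{equation}\label{eq:mass}
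\lambda(r)(w)=\sum_{z\in\supp w}m(w)(z)\cdot rz,\qquad\text{where }0\cdot\infty=\infty .
\end{equation}
\end{corollary}
\begin{proof}
Let $\lambda$ be a cost. On $[0,\infty)^{\supp w}$, the map $r\mapsto\lambda(r)(w)$ is additive and monotone, and it is finite by Lemma~\ref{lem:fin}(2). So it is linear, with coefficients $m(w)(z)=\lambda(\delta_z)(w)$. Lemma~\ref{lem:fin}(1) extends~\eqref{eq:mass} to all $r$, and (C1) makes $m$ natural.

Conversely, if $m$ is natural, then $m(w)$ vanishes outside $\supp w$. So~\eqref{eq:mass} determines $m$ and satisfies (C1) and (C2). For (C3), $Hf(u)=w$ implies $\lambda(\exists_fr)(w)=\lambda((\exists_fr)\circ f)(u)\le\lambda(r)(u)$. Suppose that the left-hand side is finite. For each $y\in\supp w$, choose a preimage $sy$ with $r(sy)\le(\exists_fr)(y)+\varepsilon$. Then $u=Hs(w)$ lies over $w$, and $\lambda(r)(u)\le\lambda(\exists_fr)(w)+\varepsilon\sum_y m(w)(y)$.
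\end{proof}

\begin{example}
Let $H$ be the functor of finitely supported probability distributions. Naturality for maps into a two-element set gives $m(w)(z)=\varphi(w(z))$ for some $\varphi:[0,1]\to[0,\infty)$. Merging two of three points shows that $\varphi$ is additive, hence linear. So the multiples $c\cdot W_1$, for $0\le c<\infty$, are the only metrisations with a relation lifting. This excludes $W_p$ for every $p>1$.

For the finite powerset, the same argument shows that all points of all sets with at least two elements have one mass $a$, and that $a=2a$. Hence $m=0$, and the only metrisation with a relation lifting takes just the values $0$ and $\infty$. So neither the Hausdorff distance nor any other metrisation with a finite nonzero value has one.
\end{example}

A set functor is \emph{analytic}~\cite{joyal} if it is a coproduct of functors $Z\mapsto Z^S/\Gamma$, with $S$ finite and $\Gamma$ a group of permutations of $S$. The last part of the next proof is a variant of Joyal's argument with generic elements.

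\begin{corollary}
For a finitary set functor $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is analytic.
\item Over every integral $\V$, some metrisation of $H$ satisfies BCC.
\item Over the \L ukasiewicz quantale, some metrisation of $H$ satisfies BCC.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) implies (2). Analytic functors preserve weak pullbacks, as one sees by choosing matching representatives of orbits. The formula $\lambda(r)(f\Gamma)=\bigotimes_{x\in S}r(fx)$ defines a cost, with (C3) holding because $\ot$ distributes over joins. Apply Theorem~\ref{th:ot}.

(2) implies (3) trivially.

(3) implies (1). By Theorem~\ref{th:ot}, $H$ preserves weak pullbacks and has a cost $\lambda$. It is the coproduct of the subfunctors $H_v$ of elements lying over $v\in H1$. Fix $v$. By Lemma~\ref{lem:fin}(2) there is $n$ with $\lambda(1/n)(v)<1$. Let $w\in H_vZ$ and $z\in\supp w$. Then $\lambda(\delta_z)(w)=1$ by Lemma~\ref{lem:fin}(1), so $\lambda(\delta_z/n)(w)\ge1/n$ by (C2). Summing over $z$ gives
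\[
\min(1,|\supp w|/n)\le\lambda(1/n)(w)=\lambda(1/n)(v)<1 .
\]
So the supports in $H_v$ have bounded size. Choose $w\in H_vS$ with $\supp w=S$ of maximal size.

Suppose that $u\in H(S\times Z)$ has first image $w$. Its support maps onto $S$, so by maximality it is the graph of a map $f:S\to Z$, and $u=H(1,f)(w)$. By preservation of weak pullbacks, every element of $H_vZ$ is the second image of such a $u$. Hence $f\mapsto Hf(w)$ is a natural surjection $Z^S\to H_vZ$.

If $Hf(w)=Hg(w)$, there is $u$ supported in $\{(x,x')\mid fx=gx'\}$ with both images equal to $w$. Its support is the graph of a map $\theta:S\to S$ with $f=g\theta$ and $H\theta(w)=w$. As $\supp w=S$, the map $\theta$ is a permutation. Thus $H_vZ\cong Z^S/\Gamma$, where $\Gamma$ is the stabiliser of $w$.
\end{proof}

\section{Conclusion}

Exact squares govern relation lifting also where relations are neither spans nor cospans. For an admissible class, the modules arise from the functors by freely adding right adjoints subject to the exact squares of that class (Theorem~\ref{th:univ}). This gives one proof for sets, for all enriched categories, and for the usual categories of metric spaces. By Corollary~\ref{cor:all}, a functor on symmetric categories over an integral quantale that preserves exact squares has, up to Morita equivalence, an extension to which the theory of the cover modality in~\cite{bkpv} applies.

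The counterexamples of Section~\ref{sec:ex} show that some hypothesis on the quantale and on the class is unavoidable. We leave open for which non-integral quantales the theorem holds for $\Vsym$.

\end{document}
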